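\documentclass[aip,jmp,nofootinbib,preprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\def\ZZ{{\mathbb Z}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Homology groups for particles on trees from two open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the integral homology groups of configuration spaces of indistinguishable particles on a tree are free, with ranks given by the formula of Maci\k{a}\.{z}ek and Sawicki. We cover the configuration space by two open sets associated with an outermost branching vertex. The resulting Mayer--Vietoris sequence is solved by a substitution in a polynomial. The proof needs no cell model of the configuration space, no discrete Morse theory and no K\"unneth theorem. The formula for star graphs is obtained along the way.
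\end{abstract}

\maketitle

\section{Introduction}

The possible quantum statistics of $n$ identical particles in a space $X$ are governed by the topology of their configuration space $C_n(X)$ \cite{LM}. For graphs, the first homology group, which describes abelian statistics, is known in general \cite{KoPark,HKRS}. Maci\k{a}\.{z}ek and Sawicki \cite{MS} turned to the higher groups. Their main result is a closed formula for all Betti numbers of $C_n(T)$, where $T$ is a tree, in terms of the first Betti numbers for its star subgraphs.

There are two established routes to this result. The first goes through the discrete Morse theory of Farley and Sabalka \cite{FS} on the cube complex of Abrams \cite{Abrams}. Farley \cite{Farley} showed that the Morse differential vanishes for trees, so the homology is free. The proof in \cite{MS} extracts a spanning set of cycles from the critical cells and follows it through a chain of Mayer--Vietoris sequences, while Ramos \cite{Ramos} counts the critical cells. The second route goes through the \'Swi\k{a}tkowski complex \cite{Sw,ADK1}, which decomposes as a tensor product when the graph is cut at a bridge \cite[Proposition 5.22]{ADK1}. An and Kim \cite{AK} use this to treat trees with loops attached. The shortest version known to us is that of An \cite[Section 2.4.2]{An}, where a change of variables in the reduced complex is followed by the integral K\"unneth theorem. The algebra on this route is brief, but it starts from the theorem that the \'Swi\k{a}tkowski complex computes the homology of $C_n(T)$. That theorem requires either a global deformation retraction onto a cube complex \cite{Sw} or the gluing theory of \cite{ADK1}.

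In this paper, we work with $C_n(T)$ itself and use only the homotopy invariance of singular homology and the Mayer--Vietoris sequence \cite{Hatcher}. In section \ref{sec:vertex} we write down one explicit homeomorphism, which describes the configurations near a vertex. In section \ref{sec:trees} we show that, at an outermost branching vertex, the cokernel of the Mayer--Vietoris map is the homology for the smaller tree. The kernel then needs no description: it is free because it lies in a free abelian group, and its rank follows by subtraction.

Several ingredients have earlier sources. Our exact sequence is a form of the vertex explosion sequence of An, Drummond-Cole and Knudsen \cite{ADK1}. It was derived topologically by Agarwal, Banks, Gadish and Miyata \cite{ABGM}, who also use the maps that add a particle closest to a vertex; see \cite{An2} for a related decomposition. Recording the particles on edges by polynomial variables goes back to \cite{Ramos,ADK1,ADK2}, and our substitution is a relative of the change of variables in \cite{An}. Induction by attaching stars appears in \cite{MS} and, for distinguishable particles, in \cite{CL}. What we add is the observation that, at an outermost vertex, the exact sequence alone determines the answer over $\ZZ$.

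\section{Preliminaries}

\subsection{Configuration spaces}

Graphs are finite and connected, have at least one edge, and carry the path metric in which each edge has length $1$. We write $d(v)$ for the degree of a vertex $v$. A vertex is a {\it leaf} if $d(v)=1$ and is {\it essential} if $d(v)\geq3$. The space $C_n(X)$ consists of the $n$-element subsets of $X$, topologised as a quotient of a subspace of $X^n$. In particular, $C_0(X)$ is a point, and we put $C_{-1}(X)=\emptyset$. Homology is taken over $\ZZ$, and
\[
\beta_m^{(n)}(\Gamma)=\operatorname{rank}H_m(C_n(\Gamma)),\qquad
h_m(\Gamma)=\sum_{n\geq0}\beta_m^{(n)}(\Gamma)\,t^n,\qquad h_{-1}(\Gamma)=0.
\]
The results of \cite{MS} are phrased for the discrete configuration space $D_n(T)$ of a sufficiently subdivided tree. This is a deformation retract of $C_n(T)$ \cite{Abrams}, so the two formulations agree. We make no use of $D_n(T)$.

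We need two elementary facts.
\begin{enumerate}
\item[(F1)] {\it For an interval $J$ of positive length and $k\geq0$, the space $C_k(J)$ is contractible.} Indeed, it is the convex set $\{u_1<\dots<u_k\}\subset J^k$.
\item[(F2)] {\it If $v$ is a leaf of $\Gamma$, the inclusion $C_k(\Gamma-v)\subset C_k(\Gamma)$ is a homotopy equivalence.} Identify the edge at $v$ with $[0,1]$, where $v=1$. For $\tau\in[0,1]$, let $f_\tau$ be $u\mapsto(1-\tau/2)u$ on this edge and the identity elsewhere. These maps are injective and send $\Gamma-v$ into itself. Since $f_0$ is the identity and $f_1$ misses $v$, the map $f_1$ induces a homotopy inverse.
\end{enumerate}

\subsection{Presentation of results}

For $d\geq2$, define the power series
\[
p_d=1-\frac{1-(d-1)t}{(1-t)^{d-1}}.
\]
It is divisible by $t^2$. For an essential vertex $v$, let $S_v$ denote the star graph with $d(v)$ edges.

\begin{theorem}\label{thm:main}
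Let $T$ be a tree and let $\mathcal E$ be its set of essential vertices. For all $m,n\geq0$, the group $H_m(C_n(T))$ is free abelian of finite rank, and
\begin{equation}\label{eq:product}
\sum_{m\geq0}h_m(T)\,q^m=\frac1{1-t}\prod_{v\in\mathcal E}\bigl(1+q\,p_{d(v)}\bigr).
\end{equation}
Explicitly, for a star $S$ with $d\geq3$ edges,
\begin{equation}\label{eq:star}
\beta_1^{(n)}(S)=(d-2)\binom{n+d-2}{d-1}-\binom{n+d-2}{d-2}+1,
\end{equation}
and for any tree and any $m\geq1$,
\begin{equation}\label{eq:closed}
\beta_m^{(n)}(T)=\sum_{\{v_1,\dots,v_m\}\subset\mathcal E}\ \sum_{i=0}^{m-1}(-1)^i\binom{m-1}{i}
\sum_{\substack{l_1+\dots+l_m=n-i\\ l_j\geq2}}\ \prod_{j=1}^m\beta_1^{(l_j)}(S_{v_j}),
\end{equation}
where the first sum runs over the $m$-element subsets of $\mathcal E$.
\end{theorem}

\noindent For $\#\mathcal E=m$, equation (\ref{eq:closed}) is the final formula of \cite[Section V]{MS}. The recursion and the direct sum decomposition stated there are recovered in corollary \ref{cor}. Equation (\ref{eq:star}) is the star formula \cite{HKRS}, which serves as an input in \cite{MS}.

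\section{Configuration space near a vertex}\label{sec:vertex}

Let $v$ be a leaf of a graph $\Gamma$ and let $e_0$ be its edge. Form $\Gamma^+$ by attaching at $v$ new edges $e_1,\dots,e_r$, $r\geq1$, each ending in a new leaf. Put $X=\Gamma^+-v$.

Let $B\subset\Gamma^+$ be the open ball of radius $1$ about $v$. It consists of $v$ and the interiors of $e_0,\dots,e_r$. For $z\in B$, we write $\lambda z$ for the point on the same edge whose distance from $v$ is $\lambda\dist(v,z)$. For a configuration $y$ in $X$, set
\[
\rho(y)=\min\{1,\dist(v,y)\},\qquad\rho(\emptyset)=1.
\]
This function is positive and continuous. With $z_j$ the midpoint of $e_j$, define
\[
s_j:\ C_{n-1}(X)\to C_n(X),\qquad s_j(y)=y\cup\{\rho(y)z_j\},\qquad j=0,\dots,r.
\]
Thus $s_j$ adds a particle on $e_j$ that is nearer to $v$ than all the others. We use the same symbol for the induced map in homology.

\begin{lemma}\label{lem:mv}
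Let $A_{m,n}=H_m(C_n(X))$. There are exact sequences
\begin{equation}\label{eq:ses}
0\to\coker\Phi_{m,n}\to H_m(C_n(\Gamma^+))\to\ker\Phi_{m-1,n}\to0,
\end{equation}
where
\[
\Phi_{m,n}:\ (A_{m,n-1})^{r+1}\to A_{m,n}\oplus A_{m,n-1},\qquad
(a_0,\dots,a_r)\mapsto\Bigl(\sum_js_ja_j,\ -\sum_ja_j\Bigr).
\]
\end{lemma}

\begin{proof}
Let $U=C_n(X)$. Let $V\subset C_n(\Gamma^+)$ consist of the configurations in which some particle $w\in B$ is strictly nearer to $v$ than every other particle. Both sets are open, and $w$ depends continuously on the configuration in $V$. They cover $C_n(\Gamma^+)$, because a configuration outside $U$ has a particle at $v$. The map
\[
C_{n-1}(X)\times B\to V,\qquad(y,z)\mapsto y\cup\{\rho(y)z\},
\]
is a homeomorphism, with inverse $y\cup\{w\}\mapsto(y,\rho(y)^{-1}w)$. It identifies $U\cap V$ with $C_{n-1}(X)\times(B-v)$.

The ball $B$ is contractible, and $B-v$ deformation retracts onto $\{z_0,\dots,z_r\}$. Hence $V\simeq C_{n-1}(X)$, and $U\cap V$ is homotopy equivalent to $r+1$ disjoint copies of $C_{n-1}(X)$. On the $j$th copy, the inclusion into $U$ is $s_j$ and the inclusion into $V$ is the identity. So $\Phi_{m,n}$ is the map $H_m(U\cap V)\to H_m(U)\oplus H_m(V)$ of the Mayer--Vietoris sequence, and (\ref{eq:ses}) follows.
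\end{proof}

\section{Tree graphs}\label{sec:trees}

We keep the notation of section \ref{sec:vertex} and first determine the effect of passing from $\Gamma$ to $\Gamma^+$.

\begin{theorem}\label{thm:step}
If the groups $H_m(C_n(\Gamma))$ are finitely generated for all $m,n$, then so are the groups $H_m(C_n(\Gamma^+))$, and
\begin{equation}\label{eq:step}
h_m(\Gamma^+)=h_m(\Gamma)+p_{r+1}\,h_{m-1}(\Gamma).
\end{equation}
If the former groups are also free, then so are the latter.
\end{theorem}

\begin{proof}
Fix $m$. Put $M_k=H_m(C_k(\Gamma-v))$ and $M=\bigoplus_kM_k$. By (F2), $M_k\cong H_m(C_k(\Gamma))$.

{\it The groups.} The space $X$ is the disjoint union of $\Gamma-v$ and $r$ intervals $J_1,\dots,J_r$. Hence $C_n(X)$ is the disjoint union of the pieces
\[
C_k(\Gamma-v)\times C_{\alpha_1}(J_1)\times\dots\times C_{\alpha_r}(J_r),\qquad k+|\alpha|=n,
\]
where $|\alpha|=\alpha_1+\dots+\alpha_r$. By (F1), the projection of each piece onto its first factor is a homotopy equivalence. We denote the $m$th homology group of this piece by $M_kx^\alpha$, where $x^\alpha=x_1^{\alpha_1}\cdots x_r^{\alpha_r}$. Then
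\begin{equation}\label{eq:poly}
\bigoplus_nA_{m,n}=M[x_1,\dots,x_r],
\end{equation}
the group of polynomials with coefficients in $M$, graded by the particle number $k+|\alpha|$.

{\it The maps.} For $j\geq1$, the map $s_j$ raises $\alpha_j$ by one and leaves the first factor unchanged, so it acts as multiplication by $x_j$. The map $s_0$ preserves $\alpha$. On the pieces with $\alpha=0$ it induces a homomorphism $\sigma:M\to M$, which raises $k$ by one. On any piece, $s_0$ changes the first component $y'$ of $y$ into $y'\cup\{\rho(y)z_0\}$. Since $\rho(y)\leq\rho(y')$, increasing $\rho(y)$ linearly to $\rho(y')$ causes no collision and deforms this to $s_0(y')$. Therefore
\[
s_0(ux^\alpha)=(\sigma u)x^\alpha,\qquad u\in M.
\]

{\it The cokernel.} In $\coker\Phi_{m,n}$, the relations coming from $a_0$ identify $(0,a)$ with $(s_0a,0)$. This eliminates the second summand and leaves the quotient of $A_{m,n}$ by the images of $s_j-s_0$, $j\geq1$. Thus $\bigoplus_n\coker\Phi_{m,n}$ is the group (\ref{eq:poly}) modulo the relations
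\[
ux^\alpha x_j=(\sigma u)x^\alpha,\qquad u\in M,\quad j=1,\dots,r.
\]
These relations reduce every polynomial to an element of $M$. Moreover, the substitution $ux^\alpha\mapsto\sigma^{|\alpha|}u$ respects them, preserves the grading and is the identity on $M$. So the quotient is $M$, that is,
\begin{equation}\label{eq:coker}
\coker\Phi_{m,n}\cong H_m(C_n(\Gamma)).
\end{equation}

{\it The kernel.} By (\ref{eq:poly}), each $A_{m,n}$ is a finite direct sum of groups $M_k$. Hence the source of $\Phi_{m,n}$ is finitely generated, and it is free if the $M_k$ are. Both properties pass to the subgroup $\ker\Phi_{m,n}$. This holds for every $m$, so (\ref{eq:ses}) and (\ref{eq:coker}) give the claims about finite generation and freeness.

It remains to count. The ranks of $A_{m,n}$ have generating function $h_m(\Gamma)/(1-t)^r$. The rank of a kernel is that of the source, minus that of the target, plus that of the cokernel. Hence
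\[
\sum_n\operatorname{rank}(\ker\Phi_{m,n})\,t^n
=\frac{(r+1)t-(1+t)}{(1-t)^r}\,h_m(\Gamma)+h_m(\Gamma)=p_{r+1}\,h_m(\Gamma).
\]
Adding the ranks in (\ref{eq:ses}) yields (\ref{eq:step}).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
We use induction on $\#\mathcal E$. If $\mathcal E$ is empty, then $T$ is an interval, and freeness and (\ref{eq:product}) follow from (F1). Otherwise, suppress the vertices of degree $2$, which does not change the space $T$. Fix a leaf and choose an essential vertex $v$ farthest from it. The $d(v)-1$ edges at $v$ that point away from the fixed leaf all end in leaves. Removing them gives a tree $\Gamma$ with $\Gamma^+=T$, whose essential vertices are those of $\mathcal E-\{v\}$, with unchanged degrees. By theorem \ref{thm:step}, passing from $\Gamma$ to $T$ preserves finite generation and freeness, and multiplies $\sum_mh_mq^m$ by $1+q\,p_{d(v)}$. This proves the first assertion and (\ref{eq:product}).

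The explicit formulae are coefficients of (\ref{eq:product}). For a star with $d$ edges,
\[
h_1(S)=\frac{p_d}{1-t}=\frac1{1-t}+\frac{(d-1)t-1}{(1-t)^d}.
\]
The coefficient of $t^n$ is $1+(d-1)\binom{n+d-2}{d-1}-\binom{n+d-1}{d-1}$, which equals (\ref{eq:star}) by Pascal's rule. Substituting $p_{d(v)}=(1-t)h_1(S_v)$ into (\ref{eq:product}), we get
\begin{equation}\label{eq:subsets}
h_m(T)=\sum_{W\subset\mathcal E,\ \#W=m}(1-t)^{m-1}\prod_{v\in W}h_1(S_v).
\end{equation}
Each $h_1(S_v)$ is divisible by $t^2$, so expanding $(1-t)^{m-1}$ gives (\ref{eq:closed}).
\end{proof}

\noindent The other statements about trees in \cite[Section V]{MS} follow at once.

\begin{coro}\label{cor}
{\rm(i)} For each $m$-element set $W\subset\mathcal E$, let $T_W$ be a tree with exactly $m$ essential vertices, of degrees $d(v)$, $v\in W$. Then
\[
H_m(C_n(T))\cong\bigoplus_{W}H_m(C_n(T_W)).
\]
{\rm(ii)} Suppose that $T$ has $m\geq2$ essential vertices and arises by gluing a leaf of a star $S$ to a leaf of a tree $T'$ with $m-1$ essential vertices. Then
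\[
\beta_m^{(n)}(T)=\sum_{l=2}^{n-2}\left(\beta_1^{(l)}(S)-\beta_1^{(l-1)}(S)\right)\beta_{m-1}^{(n-l)}(T').
\]
\end{coro}

\begin{proof}
In (i), both sides are free, and their ranks agree by (\ref{eq:subsets}). In (ii), equation (\ref{eq:subsets}) gives $h_m(T)=(1-t)h_1(S)\,h_{m-1}(T')$, and both $h_1(S)$ and $h_{m-1}(T')$ are divisible by $t^2$.
\end{proof}

\begin{rem}
In \cite{MS}, the sum in {\rm(i)} is indexed by subtrees containing $m$ stars. For $m=2$, one can indeed take $T_W$ to be the two stars together with the path between them. For $m\geq3$, the sum should be read as one over sets of vertices, since the paths joining the stars may branch at a vertex outside $W$. For example, if $\mathcal E$ consists of a trivalent vertex and its three trivalent neighbours, then $\beta_3^{(6)}(T)=4$, and the set of the three neighbours contributes one of the four summands.
\end{rem}

\section{Summary}

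The homology groups of $C_n(T)$ can be computed by attaching one essential vertex at a time. Each step uses a cover by two open sets and the fact that imposing the relations $x_j=\sigma$ on polynomials with coefficients in $M$ gives back $M$. We never had to construct a cycle or to know anything about the endomorphism $\sigma$. Accordingly, the argument gives the groups without naming a basis; explicit bases can be found in \cite{Farley,AK}. The argument does rely on the particles being indistinguishable, since (F1) fails for labelled particles.

\end{document}
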